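# Bounds on the Roton Energy and the Superfluid Fraction from Density Fluctuations across the Superfluid-Supersolid Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In situ images of a dipolar gas show a strong peak in the static structure factor at the onset of supersolidity. Its conversion into a roton energy relies on a single-mode approximation that is no longer justified once the crystal forms. Here we derive exact many-body inequalities that hold at nonzero temperature in the superfluid, at the transition and in the supersolid. For a ring or a round trap we enclose the root-mean-square energy of the soft excitations between the Feynman-Bijl value and a lower bound set by the inertia of the gas. On a ring, the weight of the peak gives an asymptotically sharp lower bound on the normal fraction, which connects Landau's roton formula to Leggett's result for a weak crystal. For an arbitrary trap we extend Leggett's bound from the mean image to individual images, with an explicit quantum correction. The bounds on superfluidity need no pinned crystal, no model of the interactions and only a lower limit on the temperature.

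---

The static structure factor $S(k)$ is one of the few equal-time observables that constrain the dynamics of a quantum fluid. Feynman used it to explain the roton of helium [1], and sum rules have since made it a standard tool for quantum gases [2]. Hertkorn *et al.* measured $S(k)$ in situ across the superfluid-supersolid transition of a dysprosium gas [3]. They found a thermally enhanced peak and inferred a softening roton from the Feynman-Bijl formula at an assumed temperature. They also noted that this step is not justified in the crystal, where several modes contribute. Later experiments have applied fluctuation analysis to oblate traps [4] and to competing crystal structures [5].

Without the single-mode assumption, the usual sum rules bound excitation energies from above [2,6]. Sharper statements have used a two-mode ansatz [7] or a model of the supersolid [8]. The values of $S(k)$ and of the $f$-sum cannot give a lower bound, because they are also compatible with a frozen density pattern and a weak high-energy tail.

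The superfluid fraction $f_s$ poses a related problem. Leggett bounded it by a functional of the mean density [9], which has been extended to general phase patterns [10], nonzero temperature [11] and two-body phases [12]. The bound works well for imposed lattices [13]. A crystal that forms at a random position, however, has a flat mean density, for which it gives only $f_s\le1$. Applied to single density profiles, the functional serves as a diagnostic [14], but to our knowledge it has not been proven to bound the many-body response.

Here we address both problems. Sum rules weighted with the total momentum give a two-sided Feynman-Bijl relation and a bound on $f_s$ in terms of $S(k)$. A path-integral argument then gives a Leggett bound for individual images. All proofs are in the Methods.

We consider $N$ spinless bosons in equilibrium at temperature $T=1/\beta>0$, with $k_\mathrm B=1$ and

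$$H=\sum_j\frac{\boldsymbol p_j^2}{2m}+U(\boldsymbol r_1,\dots,\boldsymbol r_N).$$

The potential $U$ contains the trap and the interactions. It is real, continuous, symmetric, and bounded below by a constant plus a harmonic trap in all non-periodic directions. Singular interactions are understood to be regularized, and none of our constants depends on $U$.

We begin with a ring, where $x$ is periodic and the total momentum $P$ along $x$ is conserved. The normal fraction is then $f_n=1-f_s=\langle P^2\rangle/NmT$ [15]. For each allowed $k>0$, an image yields $F_k=\sum_je^{ikx_j}$, which is unaffected by integration along the line of sight. We write

$$S(k)=\frac{\langle|F_k|^2\rangle}{N},\qquad \lambda=\frac{\hbar}{\sqrt{mT}} .$$

Our first result concerns the spectrum. Choose any cutoff $E_0>0$, and let $\varepsilon$ be the root-mean-square energy of the excitations below it,

$$\varepsilon^2=\int_{|E|\le E_0}E^2\,d\nu(E).\tag{1}$$

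Here $\nu$ is the symmetrized dynamic structure factor at wave number $k$, normalized to one. For a single sharp mode below the cutoff, $\varepsilon$ is the mode energy. Define

$$\varepsilon_F=\frac{k\lambda T}{\sqrt{S(k)}},\qquad \varepsilon_D=\frac{k\lambda T}{\sqrt{Nf_n+k^2\lambda^2/4}} .\tag{2}$$

The first is the low-energy form of the Feynman-Bijl estimate used in Ref. [3]. The second is essentially the thermal Doppler width of an object of mass $Nmf_n$. We prove

$$\boxed{\Big(c-\frac{\sqrt2\,\varepsilon_F}{E_0}\Big)\varepsilon_D-\frac{\sqrt2\,\varepsilon_F^2}{E_0}\;\le\;\varepsilon\;\le\;\varepsilon_F\sqrt{\frac{\beta E_0}{2}\coth\frac{\beta E_0}{2}}}\tag{3}$$

The number $c=\langle\min(\xi,\xi^2)\rangle$, with $\xi=|F_k|/\sqrt{NS(k)}$, is read from the histogram of the images. It equals $0.77$ for Gaussian fluctuations and $1$ for a pattern of fixed amplitude.

The upper bound is the familiar consequence of the $f$-sum rule. The lower bound is new. For a thermally enhanced peak we can choose $\varepsilon_F\ll E_0\ll T$, and up to small corrections Eq. (3) reads

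$$c\,\varepsilon_F\sqrt{\frac{S(k)}{Nf_n}}\lesssim\varepsilon\lesssim\varepsilon_F .$$

A density pattern can therefore be much slower than the Feynman-Bijl estimate only if the gas has a correspondingly large normal mass.

Any upper bound on $f_n$ may be inserted in Eq. (3), including $f_n\le1$. At a Bragg peak, where $S(k)/N$ is of order one, the images and the temperature thus determine $\varepsilon$ within a constant factor. This is the regime in which the analysis of Ref. [3] had to stop. For a freely moving atom with $k\lambda\to0$, both sides of Eq. (3) tend to the exact Doppler width.

Our second result turns the peak into a bound on superfluidity. Choose a finite set $B$ of positive wave numbers, for example those under the roton peak. For each image form the filtered contrast $u(x)=(2/N)\sum_{k\in B}\mathrm{Re}\,(F_k^*e^{ikx})$, and define

$$\sigma=\frac2N\sum_{k\in B}S(k),\qquad \tau=\frac1N\Big\langle\sum_ju(x_j)^2\Big\rangle,\qquad \delta=\frac{\lambda\sum_{k\in B}k}{\sqrt{N\sigma}} .$$

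Measuring $\tau$ requires wave numbers up to twice the largest one in $B$. For $\delta<1$ we prove

$$\boxed{f_n\;\ge\;\frac{\sigma^2(1-\delta)^2}{(\sqrt\tau+\delta\sqrt\sigma)^2}}\tag{4}$$

Temperature enters only through $\delta$, so a lower limit on $T$ suffices.

For weak contrast, $\tau$ differs from $\sigma$ only by a third moment of the density. For small $\delta$, Eq. (4) then says that the normal fraction is at least the area $\sigma$ under the peaks at $\pm k$. Two known formulas have this value:

- In Bogoliubov theory, a pair of modes with energy $\varepsilon\ll T$ contributes $2\hbar^2k^2T/Nm\varepsilon^2=2S(k)/N$ to Landau's normal fraction [2].
- For a weak crystal with density proportional to $1+2\eta\cos kx$, Leggett's formula gives $f_n\ge2\eta^2=2S(k)/N$ to leading order [9,16].

Equation (4) also holds between these limits, where the fluctuations are critical and non-Gaussian. It is asymptotically saturated in an exactly solvable case (see Methods).

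For a single wave number we have $\tau\le2\sigma$, and hence a bound that involves no correlation function other than $S(k)$,

$$f_n\ge\frac{S(k)}{N}\Big(\frac{1-\delta}{1+\delta}\Big)^2,\qquad\delta=\frac{k\lambda}{\sqrt{2S(k)}} .\tag{5}$$

In the thermodynamic limit at any $T>0$, a Bragg peak therefore implies $f_s+S(k)/N\le1$ in the translation-invariant Gibbs state. Some correction like $\delta$ is unavoidable, since the ground state of a finite ring has $P=0$ but $S(k)>0$.

No trial state of Leggett's type can give this conclusion. Such a state multiplies the wave function by a phase factor and yields $f_s\le\langle\sum_j(1-\partial_{x_j}\Phi)^2\rangle/N$ for a periodic function $\Phi$. Translation invariance gives $\langle\sum_j\partial_{x_j}\Phi\rangle=0$. The right side is then at least one, however many particles $\Phi$ correlates.

Our third result avoids this obstruction in any trap, including the cigar of Ref. [3]. Let $\boldsymbol V(\boldsymbol r)$ be a rigid velocity field: $\hat{\boldsymbol x}$ on a ring, or $\hat{\boldsymbol z}\times\boldsymbol r$ for rotation about the line of sight. In the second case $f_s=1-\Theta/\Theta_\mathrm{rigid}$, with $\Theta$ the moment of inertia. Set $I=\langle\sum_j|\boldsymbol V(\boldsymbol r_j)|^2\rangle$.

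We describe an image by finitely many numbers $A_\mu=\sum_jh_\mu(\boldsymbol r_j)$, where the $h_\mu$ are real, smooth and bounded with bounded derivatives. We allow a phase pattern that depends on the image,

$$\phi_A(\boldsymbol r)=\sum_\mu\alpha_\mu(A)\,h_\mu(\boldsymbol r),$$

with $\alpha$ smooth on the closed convex hull of the possible values of $A$. Let $\Omega$ be the largest operator norm of the matrix $\partial_\mu\alpha_\nu-\partial_\nu\alpha_\mu$ on that set, and let $\Gamma=N\sum_\mu\sup|\nabla h_\mu|^2$. Then

$$\boxed{\sqrt{f_s}\;\le\;\sqrt{\frac1I\Big\langle\sum_j|\boldsymbol V(\boldsymbol r_j)-\nabla\phi_A(\boldsymbol r_j)|^2\Big\rangle}+1.26\,\frac{\Omega\Gamma\lambda}{\sqrt I}}\tag{6}$$

The gradient is taken at fixed $A$. If the $h_\mu$ do not depend on $z$, the average involves only column densities.

For constant $\alpha$ we have $\Omega=0$ and recover the mean-density bounds [9–11]. The new freedom is that the phase pattern can follow the droplets from shot to shot. If $\alpha$ is a fixed function of $A/N$, then $\Omega\Gamma$ is independent of $N$, and the correction falls as $N^{-1/2}$.

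On a ring, blur each image with a strictly positive kernel $g(x)=1+2\sum_{k\in B}g_k\cos kx$ to obtain $\tilde n(x)=N^{-1}\sum_jg(x-x_j)$. With an overbar for the spatial average, Eq. (6) gives

$$\sqrt{f_s}\le\Big\langle\Big(\overline{1/\tilde n}\Big)^{-1}\Big\rangle^{1/2}+\frac{C_g\lambda}{\sqrt N},\tag{7}$$

where $C_g$ depends only on the kernel. Leggett's functional may thus be evaluated on each blurred image and averaged afterwards.

To illustrate the size of the corrections, consider a ring with the parameters reported at the transition in Ref. [3]: $N=4\times10^4$ atoms of $^{162}$Dy, $T=20$ nK, $k/2\pi=0.29\,\mu\mathrm m^{-1}$ and $S=260$. Then $k\lambda=0.71$, $\delta=0.031$ and $\varepsilon_F/h=18$ Hz. Equation (5) gives $f_n\ge0.0057$, and Eq. (4) gives $f_n\ge0.011$ if $\tau=\sigma$. If the fluctuations are Gaussian and $f_n=\sigma$, Eq. (3) with $E_0=T$ places $\varepsilon/h$ between about 8 and 19 Hz. The correction in Eq. (6) is $0.04$ for the choice $\phi_A'=u$, so that bound is most useful in a developed crystal. These numbers are not a reanalysis of the experiment, which used a harmonic trap.

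The results have several limits. They assume thermal equilibrium and calibrated imaging. Equations (3)–(5) need a continuous symmetry, although Eq. (3) extends to round traps (see Methods). On the fluid side, its lower bound is weak unless $f_n$ is known independently. Because $\delta$ grows with the size of $B$, Eq. (4) captures a peak but not the full thermal cloud of an infinite system. Finally, the bounds limit $f_s$ from above and cannot establish that it is nonzero.

In conclusion, equilibrium density fluctuations constrain both the spectrum and the superfluid response across the supersolid transition, without a quasiparticle description. The Feynman-Bijl estimate has a lower counterpart fixed by the normal mass, and the roton peak measures a minimum of that mass. Equation (6) can be evaluated on existing sets of images, while ring traps and path-integral simulations would test Eqs. (3) and (4). A remaining challenge is a version of Eq. (4) for an extensive number of modes, which could turn Landau's full formula into a rigorous bound.

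## Methods

### A. Momentum-resolved sum rules

The following argument is related to the Bogoliubov inequality and its use for crystals [17]. The difference is that we weight each transition with the conserved momentum.

Fix $k$ and write $F=F_k$, $q=\hbar k$, $s=\langle|F|^2\rangle=NS(k)$ and $D=\hbar^2/m$. Let $|a\rangle$ be joint eigenstates of $H$ and $P$, with eigenvalues $E_a,p_a$ and Gibbs weights $w_a$. Since $[P,F]=qF$, the element $F_{ba}$ vanishes unless $p_b=p_a+q$. For such a pair define

$$E=E_b-E_a,\qquad\bar p=p_a+\frac q2=p_b-\frac q2,\qquad\bar w=\frac{w_a+w_b}2 .$$

Then $w_a-w_b=2\bar w\tanh(\beta E/2)$. The measure $\nu$ in Eq. (1) assigns weight $\bar w|F_{ba}|^2/s$ to the energy $E$. All sums below run over these pairs.

Let $G$ be a bounded function of the positions with $[P,G]=qG$. Because $G^\dagger$ commutes with $F$,

$$\sum G_{ba}^*F_{ba}\,\bar p\,(w_a-w_b)=\Big\langle\Big(P+\frac q2\Big)G^\dagger F\Big\rangle-\Big\langle\Big(P-\frac q2\Big)FG^\dagger\Big\rangle=q\langle G^\dagger F\rangle .\tag{8}$$

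Next, let $\nabla$ be the gradient in configuration space. Since $U$ commutes with $F$, differentiation gives

$$F^\dagger[H,F]+F[H,F^\dagger]=D|\nabla F|^2+[H,|F|^2],$$

$$F^\dagger[H,F]-F[H,F^\dagger]=2\hbar J_k,\qquad J_k=\frac1{2m}\sum_j\big\{\mathrm{Im}(F^*\partial_{x_j}F),\,p_{x,j}\big\}.$$

Here $D|\nabla F|^2=Nq^2/m\equiv K$ is a constant, and $[H,|F|^2]$ has no diagonal elements. The diagonal elements of $F^\dagger[H,F]$ and $F[H,F^\dagger]$ are therefore $K/2+\hbar(J_k)_{aa}$ and $K/2-\hbar(J_k)_{aa}$.

Set

$$\kappa=|F_{ba}|^2E(w_a-w_b)\ge0,\qquad y=\frac{2\hbar\langle PJ_k\rangle}{K},\qquad\Pi^2=\langle P^2\rangle+\frac{q^2}4 .$$

Using $\bar p=p_a+q/2$ in terms with $w_a$, and $\bar p=p_b-q/2$ in terms with $w_b$, we obtain

$$\sum\kappa=K,\qquad\sum\kappa\,\bar p^2=K(\Pi^2+qy),\qquad\sum|F_{ba}|^2\,2\bar wE\,\bar p=K\Big(y+\frac q2\Big).\tag{9}$$

Subtract $2T$ times Eq. (8), with $G=F$, from the last identity. With $y_0=2Tqs/K$ and $\mathcal L(x)=\coth x-1/x$, this gives

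$$K\Big(y-y_0+\frac q2\Big)=\sum\kappa\,\bar p\,\mathcal L(\beta E/2).$$

Since $|\mathcal L|\le1$, the Cauchy-Schwarz inequality yields $(y-y_0+q/2)^2\le\Pi^2+qy$. Expanding the square, we find

$$|y-y_0|\le R,\qquad R^2=\langle P^2\rangle+qy_0=NmTf_n+2mTS(k).\tag{10}$$

Inserting $y\le y_0+R$ into Eq. (9) gives

$$\sum\kappa\,\bar p^2\le K(R+q/2)^2 .\tag{11}$$

### B. Energy of the soft excitations

In this notation $\varepsilon_F^2=TK/s$ and $\varepsilon_D=qT/\Pi$. For $|E|\le E_0$ we have $E^2\le E\tanh(\beta E/2)\,E_0\coth(\beta E_0/2)$. Summing with the weights $\bar w|F_{ba}|^2$ gives $s\varepsilon^2\le(K/2)E_0\coth(\beta E_0/2)$, which is the upper bound in Eq. (3).

For the lower bound take $G=F/\max(|F|,\sqrt s)$. Then $|G|\le1$ and $\langle G^\dagger F\rangle=c\sqrt s$. The map from $F$ to $G$ has Lipschitz constant $1/\sqrt s$, so $|\nabla G|^2\le|\nabla F|^2/s$. Consequently

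$$\sum\bar w\,\bar p^2|G_{ba}|^2\le\Pi^2,\qquad\sum|G_{ba}|^2E(w_a-w_b)=D\langle|\nabla G|^2\rangle\le\frac Ks .$$

We split the sum in Eq. (8) at the cutoff.

- For $|E|\le E_0$ we use $|w_a-w_b|\le\beta|E|\bar w$. By Cauchy-Schwarz this part is at most $\beta\Pi\sqrt s\,\varepsilon$.
- For $|E|>E_0$ we use $|w_a-w_b|\le E(w_a-w_b)/E_0$. By Cauchy-Schwarz and Eq. (11) this part is at most $K(R+q/2)/(\sqrt s\,E_0)$.

The two parts add up to $qc\sqrt s$. Dividing by $\beta\Pi\sqrt s$ gives

$$c\,\varepsilon_D\le\varepsilon+\frac{\varepsilon_F^2}{E_0}\,\frac{R+q/2}{\Pi}.$$

Finally, $qy_0=2(qT/\varepsilon_F)^2$ implies

$$R+\frac q2\le\sqrt{\langle P^2\rangle}+\frac q2+\sqrt{qy_0}\le\sqrt2\,\Pi\Big(1+\frac{\varepsilon_D}{\varepsilon_F}\Big).$$

This proves Eq. (3).

In a trap symmetric about $z$, with rotation-invariant interactions, replace $P$ by $L_z$. Take a smooth $F=\sum_jh(r_j,z_j)e^{i\ell\varphi_j}$ that is bounded with bounded derivatives. Then $q=\hbar\ell$, $\langle L_z^2\rangle=T\Theta$ and $K=D\langle|\nabla F|^2\rangle$. The only change in the derivation is that $|\nabla F|^2$ is not constant. With $\gamma=\sup|\nabla F|^2/\langle|\nabla F|^2\rangle$, the second identity in Eq. (9) becomes

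$$\sum\kappa\bar p^2\le K\big(\gamma\langle L_z^2\rangle+q^2/4+qy\big).$$

Hence $R^2=\gamma\langle L_z^2\rangle+qy_0$. Equation (3) holds with $\varepsilon_F^2=TK/s$, $\varepsilon_D=qT/\Pi$, $\xi=|F|/\sqrt s$, and the term $\sqrt2\,\varepsilon_F^2/E_0$ multiplied by $\sqrt\gamma$.

### C. Normal fraction and sharpness

Define the current

$$J=\sum_{k\in B}\frac{2J_k}{Nk}=\frac1{2m}\sum_j\{u(x_j),p_{x,j}\}.$$

Equation (10) gives $2\langle PJ_k\rangle/Nk\ge2TS(k)-\hbar kR/m$, with $R\le\sqrt{NmT}\,(\sqrt{f_n}+\sqrt\sigma)$. Summing over $B$, we obtain

$$\langle PJ\rangle\ge NT\big[\sigma-\delta\sqrt\sigma\,(\sqrt{f_n}+\sqrt\sigma)\big].\tag{12}$$

For an upper bound we use the diamagnetism of bosons [18]. Replacing $p_{x,j}$ by $p_{x,j}-\theta u(x_j)$ gives the Hamiltonian $H-\theta J+\theta^2\sum_ju(x_j)^2/2m$. This multiplies each positive weight in the path integral by a phase, so the partition function cannot increase. The argument applies although $u$ depends on all positions, because that dependence is symmetric.

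At second order in $\theta$ it follows that

$$\sum_{a,b}|J_{ab}|^2\,\frac{w_a-w_b}{E_b-E_a}\le\frac{N\tau}{m}.$$

Here the sum runs over all states, and the quotient means $\beta w_a$ when $E_a=E_b$. The same argument with $u=1$ gives $f_n\le1$.

All terms are nonnegative, so $\sum_aw_aJ_{aa}^2\le NT\tau/m$. Therefore

$$\langle PJ\rangle=\sum_aw_ap_aJ_{aa}\le NT\sqrt{f_n\tau}.$$

Together with Eq. (12) this gives $\sigma(1-\delta)\le\sqrt{f_n}\,(\sqrt\tau+\delta\sqrt\sigma)$, which is Eq. (4). For one wave number, $|u|\le2|F_k|/N$ gives $\tau\le2\sigma$ and Eq. (5).

To see that Eq. (4) is sharp, take the ideal Bose gas on a one-dimensional ring and let $N\to\infty$ at fixed length and temperature. The excited modes acquire independent thermal occupations with means $n_k=1/(e^{k^2\lambda^2/2}-1)$. In this limit

$$S(k)=1+2n_k,\qquad\tau/\sigma=1,\qquad Nf_n=2\sum_{k>0}k^2\lambda^2n_k(n_k+1).$$

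Let $B$ contain the first $M$ wave numbers, and let the length grow. Then $\delta\to0$, and the ratio of the bound to the exact $f_n$ tends to $(6/\pi^2)\sum_{j\le M}j^{-2}$. This approaches one as $M$ increases, so the right side of Eq. (4) cannot be multiplied by any constant larger than one.

### D. Image-dependent phase patterns

We use imaginary-time paths $X(t)$, $0\le t\le\beta$, which close up to a permutation. Write $\|Y\|$ for the root mean square of $Y$ in this ensemble. The winding and area formulas [15] state that

$$\|\mathcal W\|^2=f_s\lambda^2I,\qquad\mathcal W=\sum_j\int_0^\beta\boldsymbol V(\boldsymbol r_j)\cdot d\boldsymbol r_j .$$

The proof combines reflection positivity in imaginary time [19] with the dyadic subdivision familiar from the construction of Lévy's stochastic area.

*Size of the increments.* We first need a form of Gaussian domination [20]. For one component $A_\mu$, put $\Gamma_\mu=N\sup|\nabla h_\mu|^2$. The operator

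$$H_\theta=e^{\theta A_\mu}He^{-\theta A_\mu}=H-\frac{D\theta^2}2|\nabla A_\mu|^2+\frac{D\theta}2\{\nabla A_\mu,\nabla\}$$

has an anti-Hermitian last term, which generates unitary operators. The Trotter formula and Hölder's inequality for Schatten norms therefore give

$$\|e^{-tH_\theta}\|_{\beta/t}\le e^{Dt\theta^2\Gamma_\mu/2}Z^{t/\beta},\qquad Z=\mathrm{Tr}\,e^{-\beta H}.$$

For the increment $\Delta_\mu=A_\mu(t)-A_\mu(0)$, a second use of Hölder's inequality gives

$$\langle e^{\theta\Delta_\mu}\rangle=Z^{-1}\mathrm{Tr}\big(e^{-(\beta-t)H}e^{-tH_\theta}\big)\le e^{Dt\theta^2\Gamma_\mu/2}.$$

Apply $x^4\le2(4/e)^4\cosh x$ with $x=\theta\Delta_\mu$ and $\theta^2=4/(Dt\Gamma_\mu)$. This yields $\langle\Delta_\mu^4\rangle\le32e^{-2}(Dt\Gamma_\mu)^2$. By the triangle inequality,

$$\big\|\,|\Delta|^2\big\|\le\frac{4\sqrt2}{e}\,Dt\,\Gamma .\tag{13}$$

*Subdivision.* Let $\Psi(A,A')$ be the integral of $\sum_\mu\alpha_\mu\,dA_\mu$ along the straight segment from $A$ to $A'$. For a time interval define

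$$Y_{[t_1,t_2]}=\sum_j\int_{t_1}^{t_2}\boldsymbol V(\boldsymbol r_j)\cdot d\boldsymbol r_j-\Psi\big(A(t_1),A(t_2)\big).$$

Since $A(\beta)=A(0)$, we have $Y_{[0,\beta]}=\mathcal W$. Moreover,

$$Y_{[0,2t]}=Y_{[0,t]}+Y_{[t,2t]}+\mathcal C_t,$$

where $\mathcal C_t$ is the circulation of $\alpha$ around the triangle with vertices $A(0),A(t),A(2t)$. By Stokes' theorem, $|\mathcal C_t|$ is at most $\Omega/2$ times the product of the lengths of the two increments. Equation (13) and Cauchy-Schwarz then give

$$\|\mathcal C_t\|\le\frac{2\sqrt2}{e}\,\Omega\Gamma Dt .\tag{14}$$

For $t=\beta/2$ the triangle is degenerate and $\mathcal C_t=0$.

*Sign of the cross term.* Let $\mathcal Y$ be the operator whose kernel is the path integral for $e^{-tH}$ with $Y_{[0,t]}$ inserted. This kernel is real and commutes with permutations. It is antisymmetric, because $Y$ changes sign when the path is reversed. Hence

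$$\langle Y_{[0,t]}Y_{[t,2t]}\rangle=Z^{-1}\mathrm{Tr}\big(e^{-(\beta-2t)H}\mathcal Y^2\big)=-Z^{-1}\mathrm{Tr}\big(e^{-(\beta-2t)H}\mathcal Y^\dagger\mathcal Y\big)\le0 .$$

The ensemble is stationary, so $\|Y_{[0,2t]}\|\le\sqrt2\,\|Y_{[0,t]}\|+\|\mathcal C_t\|$. Iterating $n$ times gives

$$\|\mathcal W\|\le2^{n/2}\|Y_{[0,\beta/2^n]}\|+\sum_{l=2}^n2^{(l-1)/2}\|\mathcal C_{\beta/2^l}\| .\tag{15}$$

*Short times.* Our assumption on $U$ makes the path measure equal to that of a trapped ideal gas times a bounded weight. As $t\to0$, the rescaled displacements $[\boldsymbol r_j(t)-\boldsymbol r_j(0)]/\sqrt t$ therefore have bounded moments. They converge to independent Gaussians of variance $D$ per coordinate, independent of $X(0)$. Taylor expansion gives

$$Y_{[0,t]}=\sum_j(\boldsymbol V-\nabla\phi_A)(\boldsymbol r_j(0))\cdot[\boldsymbol r_j(t)-\boldsymbol r_j(0)]+O(t),$$

with $A=A(0)$ and the remainder measured in the norm $\|\cdot\|$. Since $\beta D=\lambda^2$, the first term of Eq. (15) tends to $\lambda\langle\sum_j|\boldsymbol V-\nabla\phi_A|^2\rangle^{1/2}$.

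For the second term we use Eq. (14) and $\sum_{l\ge2}2^{(l-1)/2}2^{-l}=(1+\sqrt2)/2$. It is at most

$$\frac{2+\sqrt2}{e}\,\Omega\Gamma\lambda^2\le1.26\,\Omega\Gamma\lambda^2 .$$

Dividing Eq. (15) by $\lambda\sqrt I$ proves Eq. (6).

### E. Leggett's functional for single images

Take the $h_\mu$ to be $\cos kx$ and $\sin kx$ for $k\in B$, so that $\tilde n$ is an affine function of $A/N$. Put $f_L=(\overline{1/\tilde n})^{-1}$ and $\chi=f_L/\tilde n$. On a ring of length $L$, define $\phi_A$ by

$$1-\phi_A'(x)=\frac1L\int_0^Lg(x-x')\,\chi(x')\,dx' .$$

Since $\overline\chi=1$, the function $\phi_A$ can be chosen as a combination of the $h_\mu$. The kernel $g/L$ is a probability density, so Jensen's inequality gives

$$\frac1N\sum_j[1-\phi_A'(x_j)]^2\le\overline{\tilde n\,\chi^2}=f_L .$$

The values of $A/N$ lie in a fixed compact convex set on which $\tilde n\ge\min g>0$. The coefficients $\alpha$ are smooth functions of $A/N$ there. Thus $\Omega\Gamma$ is bounded by a constant that depends only on $g$, and Eq. (7) follows from Eq. (6). If $B$ consists of multiples of one reciprocal lattice vector, all spatial averages reduce to one unit cell, and the constant is independent of $L$.
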